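\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ca}{\curvearrowright}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WR}{\mathcal{WR}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}

\title{A Criterion for Bi-exactness of Wreath-like Product Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
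Chifan and Yang proved that $G\in\WR(A,B\ca I)$ is bi-exact when $A$ is amenable, $B$ is bi-exact and the stabilizers are amenable. We give necessary and sufficient conditions for bi-exactness when either of the last two hypotheses is dropped, and when both are dropped and $A$ is finite. An example shows that a further condition is needed in general, and we identify one. The main tool is an array into $\ell^2(I)$ which every wreath-like product turns out to carry. As applications, we characterize bi-exactness by centralizers when $B$ embeds in a finite product of bi-exact groups and the stabilizers are amenable, and we embed every finitely generated exact group in the acting group of a bi-exact wreath-like product with property (T).
\end{abstract}

\maketitle

\section{Introduction}

Following Ozawa, we call a countable group $G$ \emph{bi-exact} when it is exact and some map $\mu:G\to\Prob(G)$ satisfies
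\[
\lim_{g\to\infty}\|\mu(kgh)-k\mu(g)\|_1=0\qquad\text{for all }k,h\in G.
\]
The von Neumann algebra $L(G)$ of such a group is solid \cite{Oz04}. In particular, non-amenable subgroups of $G$ have finite centralizers.

The groups studied here come from the work of Chifan, Ioana, Osin and Sun on W$^*$-superrigidity \cite{CIOS}. One writes $G\in\WR(A,B\ca I)$, and calls $G$ a \emph{wreath-like product}, if there is an epimorphism $\eps:G\to B$ with kernel $N=\bigoplus_{i\in I}A_i$, where $A_i\cong A$ and $gA_ig^{-1}=A_{\eps(g)i}$ for all $g$ and $i$. If $|I|\ge2$, then $G$ contains $A\times A$, so it can be bi-exact only if $A$ is amenable. For amenable $A$, Chifan and Yang \cite[Theorem A]{CY26} showed that $G$ is bi-exact provided that $B$ is bi-exact and $B\ca I$ has amenable stabilizers. This extended results for split extensions from \cite{BO08,De20}.

Neither of these two hypotheses is necessary. Call an action $B\ca I$ \emph{amenable at infinity} if for every finite $K\subset B$ and $\delta>0$ there is $\eta:I\to\Prob(B)$ with $\|\eta(ki)-k\eta(i)\|_1<\delta$ for all $k\in K$ and all but finitely many $i$. For exact $B$ this is topological amenability of $B\ca\beta I\setminus I$ \cite[Proposition 4.1]{Oz06}. Wang \cite[Corollary 1.3]{Wa26} determined when a \emph{split} extension with $B$ finitely generated and $I$ infinite is bi-exact. For finite $A\ne1$, this happens exactly when $B$ is bi-exact and $B\ca I$ is amenable at infinity. Without a splitting, $B$ itself need not be bi-exact. Indeed, if $F$ is free of finite rank and $F/R$ is exact, then $F/[R,R]$ is bi-exact \cite[Remark 4.2]{Wa26}, and for one-relator groups $F/R$ this is a wreath-like product over $F/R$ \cite[Section 2.2]{CIOS}.

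To state the condition which replaces bi-exactness of $B$, we localize the definition, in the spirit of \cite{BIP21}. A subset $X\subset G$ is \emph{bi-exact in $G$} if for every finite $K\subset G$ and $\delta>0$ there is $\mu:G\to\Prob(G)$ such that
\begin{equation}\label{local}
\|\mu(kxh)-k\mu(x)\|_1<\delta\quad\text{for all $k,h\in K$ and all but finitely many $x\in X$.}
\end{equation}
Only the triples with $kxh\in X$ matter (Lemma \ref{glue}). A \emph{transversal} is a subset of $G$ which $\eps$ maps bijectively onto $B$. Thus, for a transversal $s(B)$, the estimate is required only where $ks(b)h=s(\eps(k)b\eps(h))$, that is, where the section $s$ behaves like a splitting. Put $\Omega=\bigcup_{i\in I}A_i\subset G$.

\begin{maintheorem}\label{main}
Let $G\in\WR(A,B\ca I)$, where $A$ is a non-trivial amenable group.
\begin{enumerate}
\item Suppose that $B\ca I$ has amenable stabilizers. Then $G$ is bi-exact if and only if $B$ is exact and every transversal is bi-exact in $G$.
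\item Suppose that $B$ is bi-exact. Then $G$ is bi-exact if and only if $\Omega$ is bi-exact in $G$.
\item Suppose that $A$ is finite. Then $G$ is bi-exact if and only if $B$ is exact, $B\ca I$ is amenable at infinity, and every transversal is bi-exact in $G$.
\end{enumerate}
\end{maintheorem}

If $B$ is bi-exact, then every transversal is bi-exact in $G$. The converse holds if the extension splits. So (1) contains \cite[Theorem A]{CY26}, and (3) contains Wang's criterion for finite $A$.

In all three cases, bi-exactness of an exact $G$ is detected on $\Omega$ and the transversals. One might expect this for all wreath-like products, but it is false (Proposition \ref{counter}). Theorem \ref{general} gives a criterion with no hypothesis on $A$, $B$ or $I$, at the cost of a less explicit condition on $G\times I$. For actions that are amenable at infinity, that condition can be replaced by bi-exactness of the preimages in $G$ of the stabilizers.

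We give two applications. In the first, the condition on transversals becomes algebraic. Let $\mathcal C$ be the smallest class which contains the bi-exact groups and is closed under subgroups, finite direct products and central extensions.

\begin{maincor}\label{algebraic}
Let $G\in\WR(A,B\ca I)$, where $A$ is amenable, $B\in\mathcal C$ and the stabilizers are amenable. The following are equivalent:
\begin{enumerate}
\item $G$ is bi-exact;
\item $L(G)$ is solid;
\item every non-amenable subgroup of $G$ has finite centralizer.
\end{enumerate}
\end{maincor}

Already for $B=\Z\times\mathbb F_2$, the answer depends on the class of the extension (Example \ref{example}). The second application shows that both hypotheses of \cite{CY26} can fail for the property (T) groups produced by Dehn filling as in \cite{CIOS}.

\begin{maincor}\label{kazhdan}
For every finitely generated exact group $Q$ there is a bi-exact group $G\in\WR(A,B\ca I)$ with property \textup{(T)} such that $A$ is free abelian and $Q$ embeds in a point stabilizer of $B\ca I$.
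\end{maincor}

The arguments of \cite{BO08,De20,CY26} assign to $g=xs(b)$ a weighted measure on the support of $x\in N$. For non-split extensions this is controlled only while $b$ stays in a finite set, and \cite{CY26} uses bi-exactness of $B$ everywhere else. (In \cite{AMCOS25}, related results were obtained by assuming that the $2$-cocycle is bounded.) Our main step provides a substitute for the support which is controlled on all of $G$. It has the bounded equivariance of the arrays of \cite{CS13}.

\begin{maintheorem}\label{array}
Let $G\in\WR(A,B\ca I)$ be any wreath-like product. There is a map $v:G\to\ell^2(I)$ such that, for all $k,h,x\in G$,
\[
\sup_{g\in G}\|v(kgh)-kv(g)\|_2<\infty
\qquad\text{and}\qquad
\sum_{g\in Nx}e^{-3\|v(g)\|_2^2}\le e^3 .
\]
If $A$ is finite, then in addition $\sup_{g}|v(g)(i)|<\infty$ for each $i\in I$.
\end{maintheorem}

In particular, each set $\{g:\|v(g)\|_2\le R\}$ lies in a finite union of transversals. No section is used to construct $v$. We fix a probability measure on $G$, reveal the coordinates of an element in a random order, and record the information gained at each step. The use of a random order goes back to Shapley \cite{Sh53} and, in entropy theory, to Kieffer \cite{Ki75}. A martingale estimate gives bounded equivariance on average, and a minimax argument makes it uniform.

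\section{Proof of the Main Result}

All groups and index sets are countable, and $I\neq\emptyset$. We let $G$ act on $I$ through $\eps$ and write $G_i$ for the stabilizer of $i$. The group $\Lambda=G\times G$ acts on $G$ by $\gamma g=kgh^{-1}$, where we always write $\gamma=(k,h)$. For a map $\mu$ with values in $\Prob(G)$ and a finite set $K\subset\Lambda$, put
\[
\partial_\gamma\mu(g)=\|\mu(\gamma g)-k\mu(g)\|_1,\qquad \partial_K\mu=\max_{\gamma\in K}\partial_\gamma\mu .
\]
We use the following known facts.
\begin{enumerate}
\item[(F1)] An exact group is bi-exact if and only if it is bi-exact in itself in the sense of \eqref{local} \cite[Lemma 2.1]{CY26}.
\item[(F2)] If $G\ca J$ has amenable stabilizers, $K\subset G$ is finite and $\delta>0$, there is $\eta:J\to\Prob(G)$ with $\|\eta(kj)-k\eta(j)\|_1<\delta$ for all $k\in K$, $j\in J$ \cite[Lemma 2.2]{CY26}.
\item[(F3)] If $N$ is amenable, then $G$ is exact if and only if $G/N$ is exact (see \cite[Section 5.1]{BO08} and \cite[Theorem 2]{No09}).
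\end{enumerate}
Let $\bar G$ be a quotient of $G$ with amenable kernel. Applying (F2) to $J=\bar G$ and extending $\eta$ affinely, we get an $\ell^1$-contraction $\Prob(\bar G)\to\Prob(G)$ which is $K$-equivariant up to $\delta$. We refer to composition with this map as \emph{lifting}. For example, if $A$ is amenable, then $B\ca I$ is amenable at infinity if and only if $G\ca I$ is. Lifting also shows that if $A$ is amenable and $B$ is bi-exact, then all transversals are bi-exact in $G$.

We begin with three lemmas on bi-exact subsets. The first is a patching principle; compare \cite{BIP21} and the cut-off argument in the proof of \cite[Theorem A]{CY26}.

\begin{lemma}\label{glue}
\begin{enumerate}
\item[(a)] Subsets, $\Lambda$-translates and finite unions of bi-exact subsets of $G$ are bi-exact.
\item[(b)] Let $X\subset G$. Suppose that for every finite $K\subset\Lambda$ and $\delta>0$ there are a bi-exact subset $X'\subset G$ and a map $\mu:X\to\Prob(G)$ such that $\partial_\gamma\mu(x)<\delta$ whenever $\gamma\in K$, $x\in X\setminus X'$ and $\gamma x\in X$. Then $X$ is bi-exact.
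\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $\partial_\lambda\mu(\gamma x)\le\partial_{\lambda\gamma}\mu(x)+\partial_\gamma\mu(x)$ shows that $FX$ is bi-exact whenever $X$ is bi-exact and $F\subset\Lambda$ is finite.

To prove (b), let $1\in K=K^{-1}$, and take $X'$ and $\mu$ for $K^2$ and $\delta$. For $z\in KX$ choose $\lambda=(k',h')\in K$ with $\lambda^{-1}z\in X$, taking $\lambda=1$ if $z\in X$, and put $\mu_1(z)=k'\mu(\lambda^{-1}z)$. Define $\mu_1$ arbitrarily elsewhere. If $x\in X\setminus X'$, $\gamma\in K$, and $\lambda$ is the element chosen for $\gamma x$, then $\partial_\gamma\mu_1(x)=\partial_{\lambda^{-1}\gamma}\mu(x)<\delta$.

Fix $n>2/\delta$ and choose $\mu_0$ with $\partial_K\mu_0<\delta$ at all but finitely many points of $K^nX'$. Put $d(g)=\inf\{j\ge0:g\in K^jX'\}$ and $\chi=\max(0,1-d/n)$. Since $|\chi(\gamma g)-\chi(g)|\le1/n$ for $\gamma\in K$,
\[
\partial_K\bigl(\chi\mu_0+(1-\chi)\mu_1\bigr)\le\chi\,\partial_K\mu_0+(1-\chi)\,\partial_K\mu_1+2/n .
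\]
The right side is less than $2\delta$ at all but finitely many points of $X$. This proves (b).

For a union $X_1\cup X_2$, apply (b) with $\mu$ a map for $X_2$, and with $X'$ the union of $X_1$ and the finite exceptional set of $\mu$. The assertion on subsets is clear.
\end{proof}

The first part of the next lemma adapts the weights of \cite[Section 15.3]{BO08} and \cite{CY26}.

\begin{lemma}\label{lamps}
\begin{enumerate}
\item[(a)] If $\Omega$ is bi-exact in $G$, then so is $N$.
\item[(b)] If each $A_i$ is bi-exact in $G$ and the conjugation action $G\ca\Omega\setminus\{1\}$ is amenable at infinity, then $\Omega$ is bi-exact in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{glue}(b). Fix $K$ and $\delta$. We may discard every $\gamma\in K$ for which $y=kh^{-1}$ is not in $N$. Then $\gamma x=kxk^{-1}y$ for $x\in N$.

(a) We have $(\gamma x)_{ki}=kx_ik^{-1}y_{ki}$. So $\gamma$ acts on coordinates by the bijection $T_\gamma(i,a)=(ki,kak^{-1}y_{ki})$ of $\Sigma=\{(i,a):a\in A_i\}$. Note that $kak^{-1}y_{ki}=\lambda a$ with $\lambda=(k,y_{ki}^{-1}k)$, and these $\lambda$ form a finite set $K'$. Choose $\mu_0$ with $\partial_{K'}\mu_0<\delta$ at all but finitely many points of $\Omega$. By \cite[Lemma 2.5]{CY26} there is $\rho:\Sigma\to\{1,2,\dots\}$ with finite sublevel sets and $|\rho\circ T_\gamma-\rho|\le1$ for all $\gamma\in K$. Put
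\[
z(i,1)=0,\qquad z(i,a)=\rho(i,a)\mu_0(a)\quad(a\ne1),\qquad W(x)=\sum_iz(i,x_i).
\]
For all but finitely many $(i,a)$, either $a=1$ and $z(T_\gamma(i,a))=0$, or $a\ne1$ and
$\|z(T_\gamma(i,a))-kz(i,a)\|_1\le1+\delta\rho(i,a)$. Hence, for a constant $c$ independent of $x$,
\[
\|W(\gamma x)-kW(x)\|_1\le|\supp x|+\delta\|W(x)\|_1+c .
\]
As $x\to\infty$ in $N$ we have $\|W(x)\|_1\to\infty$. Also $|\supp x|/\|W(x)\|_1\to0$, because $\|W(x)\|_1\ge R(|\supp x|-|\{\rho\le R\}|)$ for every $R$. Thus $\mu=W/\|W\|_1$ satisfies $\partial_K\mu\le2\delta+o(1)$ on $N$.

(b) Let $I_0$ be the finite set of $i$ such that $ki\in\supp(kh^{-1})$ for some $\gamma\in K$. If $1\ne x\in A_i$ with $i\notin I_0$, then $\supp(\gamma x)$ is the disjoint union of $\{ki\}$ and $\supp y$. So $\gamma x\in\Omega$ forces $k=h$. Take for $\mu$ the map given by amenability at infinity, and for $X'$ the union of its exceptional set, $\{1\}$ and $\bigcup_{i\in I_0}A_i$.
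\end{proof}

Recall that $B$ is \emph{bi-exact relative to} a subgroup $P$ if it is exact and the limit in the definition of bi-exactness holds as $b$ leaves every finite union of sets $sPt$, $s,t\in B$.

\begin{lemma}\label{relative}
Suppose that $A$ is amenable, $B$ is bi-exact relative to $P$, and $\eps^{-1}(P)$ is bi-exact in $G$. Then $G$ is bi-exact.
\end{lemma}

\begin{proof}
Let $\mu_B$ be the map for $B$. Given $K$ and $\delta$, a lift $\mu$ of $\mu_B\circ\eps$ satisfies $\partial_K\mu<\delta$ outside finitely many $\Lambda$-translates of $\eps^{-1}(P)$. Apply Lemma \ref{glue}, (F1) and (F3).
\end{proof}

We turn to Theorem \ref{array}. Its second assertion will come from an inequality of Kraft type.

\begin{lemma}\label{kraft}
If $p_y>0$ and $\sum_yp_y=1$, then $\sum_y\exp(-3\log^2p_y)\le1$.
\end{lemma}

\begin{proof}
The function $\varphi(a)=\log(3-2e^{-a})$ satisfies $\varphi(0)=0$, $\varphi'(0)=2$ and $\varphi''(a)=-6e^a/(3e^a-2)^2\ge-6$ for $a\ge0$. Hence $\varphi(a)\ge2a-3a^2$. Taking $a=-\log p$ gives $\exp(-3\log^2p)\le3p^2-2p^3$. Now $3p_y^2-2p_y^3$ is the probability that $y$ occurs at least twice among three independent samples, and these events are disjoint.
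\end{proof}

For $S\subset I$, let $N_S=\{x\in N:x_i=1\text{ for all }i\in S\}$. Then
\begin{equation}\label{cosets}
\gamma(N_Sg)=N_{kS}\,(\gamma g).
\end{equation}
Give $[0,1]^I$ the product Lebesgue measure. Almost every $u\in[0,1]^I$ has distinct coordinates. For such $u$, put $S_i=\{j:u_j<u_i\}$ and $S_i^+=S_i\cup\{i\}$. Given a probability measure $m$ on $G$ with full support, define
\[
a^m_u(g,i)=\log\frac{m(N_{S_i}g)}{m(N_{S_i^+}g)}\ge0,
\qquad
w^m(g)(i)=\int a^m_u(g,i)^2\,du .
\]
For a map $w:G\to\ell^1(I)_+$, we write $d_w(g,\gamma)=\|\sqrt{w(\gamma g)}-k\sqrt{w(g)}\|_2^2$.

\begin{lemma}\label{information}
\begin{enumerate}
\item[(a)] $\|w^m(g)\|_1\le\log^2m(g)$ for all $g$.
\item[(b)] $\sum_{g\in Nx}e^{-3\|w^m(g)\|_1}\le1$ for all $x$.
\item[(c)] If $C^{-1}m(g)\le m(\gamma g)\le Cm(g)$ for all $g$, then $\sum_gm(g)\,d_{w^m}(g,\gamma)\le C^4$.
\item[(d)] If $A$ is finite and $m(ag)\le Cm(g)$ for all $a\in A_i$, $g\in G$, then $w^m(g)(i)\le\log^2(C|A|)$.
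\end{enumerate}
\end{lemma}

\begin{proof}
Observe that $S_i^+\subset S_j$ when $u_i<u_j$.

(a) By telescoping, every finite partial sum of $\sum_ia_u^m(g,i)$ is at most $-\log m(g)$.

(b) Fix $u$. For a finite non-empty $Y\subset Nx$, let $I(Y)=\bigcup_{g,g'\in Y}\supp(g'g^{-1})$, a finite set. We show by induction on $|Y|$ that
\begin{equation}\label{tree}
\sum_{g\in Y}\exp\Bigl(-3\sum_{i\in I(Y)}a_u^m(g,i)^2\Bigr)\le1 .
\end{equation}
This is clear if $|Y|=1$. Otherwise, let $i\in I(Y)$ minimize $u_i$. Then $Y$ lies in a single right coset of $N_{S_i}$. This coset splits into right cosets $C_y$ of $N_{S_i^+}$, with conditional $m$-probabilities $p_y$, and $a_u^m(g,i)=-\log p_y$ for $g\in C_y$. Each non-empty $Y\cap C_y$ is a proper subset of $Y$ with $I(Y\cap C_y)\subset I(Y)\setminus\{i\}$. By induction, the left side of \eqref{tree} is at most $\sum_y\exp(-3\log^2p_y)$, and Lemma \ref{kraft} gives \eqref{tree}. Consequently $\sum_{g\in Nx}\exp(-3\sum_{i\in I}a_u^m(g,i)^2)\le1$. Integrate in $u$ and use Jensen's inequality.

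(c) Put $m'(g)=m(\gamma g)$. By \eqref{cosets} and the invariance of $du$ under permutations of $I$, we have $w^m(\gamma g)=kw^{m'}(g)$. The triangle inequality in $L^2(du)$ then gives
\begin{equation}\label{defect}
d_{w^m}(g,\gamma)\le\int\sum_i|a_u^m(g,i)-a_u^{m'}(g,i)|^2\,du .
\end{equation}
Let $f=m'/m$ and $f_S(g)=m'(N_Sg)/m(N_Sg)\in[C^{-1},C]$. Then
\[
|a_u^m(g,i)-a_u^{m'}(g,i)|=|\log f_{S_i^+}(g)-\log f_{S_i}(g)|\le C\,|f_{S_i^+}(g)-f_{S_i}(g)| .
\]
In $L^2(G,m)$, the function $f_S$ is the orthogonal projection of $f$ onto the space of functions which are constant on right cosets of $N_S$. These spaces increase with $S$. So, for fixed $u$, the differences $f_{S_i^+}-f_{S_i}$ are the projections of $f$ onto pairwise orthogonal subspaces. Therefore
\[
\sum_i\|f_{S_i^+}-f_{S_i}\|_{L^2(m)}^2\le\|f\|_{L^2(m)}^2\le C^2 .
\]
Now sum \eqref{defect} against $m$.

(d) This follows from $N_{S_i}g=\bigsqcup_{a\in A_i}aN_{S_i^+}g$.
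\end{proof}

The estimate in (c) holds only on average, but we are free to choose $m$. Fix a symmetric subadditive function $r:G\to\{0,1,2,\dots\}$ with $r(1)=0$ and $\kappa=\sum_ge^{-r(g)}<\infty$. For instance, enumerate $G$, give the $n$-th element and its inverse weight $n+2$, and take the weighted word length. Put $|\gamma|=r(k)+r(h)$, so that $\sum_\gamma e^{-|\gamma|}=\kappa^2$. Let $\mathcal M$ be the set of $m\in\Prob(G)$ satisfying
\[
m(g)\ge\frac{e^{-r(g)}}{2\kappa}\quad\text{and}\quad m(\gamma g)\le e^{|\gamma|}m(g)\qquad(g\in G,\ \gamma\in\Lambda).
\]
Let $\mathcal W$ be the convex hull of $\{w^m:m\in\mathcal M\}$. By Lemma \ref{information} and convexity, every $w\in\mathcal W$ satisfies
\begin{equation}\label{W}
\|w(g)\|_1\le(r(g)+\log2\kappa)^2,\qquad\sum_{g\in Nx}e^{-3\|w(g)\|_1}\le1 .
\end{equation}
If $A$ is finite, then also $w(g)(i)\le c_i$, with $c_i$ independent of $w$ and $g$.

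\begin{lemma}\label{minimax}
For every finite set $\Phi\subset G\times\Lambda$ there is $w\in\mathcal W$ such that $d_w(g,\gamma)<3\kappa^4e^{5|\gamma|}$ for all $(g,\gamma)\in\Phi$.
\end{lemma}

\begin{proof}
Since $(s,t)\mapsto(\sqrt s-\sqrt t)^2$ is convex, $d_w(g,\gamma)$ is convex in $w$. Hence
\[
U=\{t\in\mathbb R^\Phi:\text{there is $w\in\mathcal W$ with }t(g,\gamma)\ge e^{-5|\gamma|}d_w(g,\gamma)\text{ on }\Phi\}
\]
is convex. If the lemma fails, then $U$ is disjoint from $(-\infty,3\kappa^4)^\Phi$. Separating these sets, we obtain $\pi\in\Prob(\Phi)$ such that
\begin{equation}\label{separate}
\sum_{(g,\gamma)\in\Phi}\pi(g,\gamma)e^{-5|\gamma|}d_w(g,\gamma)\ge3\kappa^4\qquad\text{for all }w\in\mathcal W .
\end{equation}
Let $m_0\in\Prob(G)$ be the first marginal of $\pi$, and put
\[
m(g)=\frac{e^{-r(g)}}{2\kappa}+\frac1{2\kappa^2}\sum_{\lambda\in\Lambda}e^{-|\lambda|}m_0(\lambda g).
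\]
Subadditivity of $r$ gives $m\in\mathcal M$, and $\pi(g,\gamma)\le m_0(g)\le2\kappa^2m(g)$. By Lemma \ref{information}(c), the left side of \eqref{separate} for $w=w^m$ is at most $2\kappa^2\sum_\gamma e^{-|\gamma|}=2\kappa^4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{array}]
For $n\ge0$, let $w_n$ be given by Lemma \ref{minimax} for
\[
\Phi_n=\{(g,\gamma):r(g)\le2^{n+1},\ |\gamma|\le2^{n+1}\}.
\]
The sets $\Phi_n$ increase and \eqref{W} holds. So, after passing to a subsequence, we may assume that $\|w_n(g)\|_1$ has a limit $\ell(g)$ for each $g$, and that
\begin{equation}\label{lower}
\|w_n(g)\|_1\ge\ell(g)-1\qquad\text{whenever }r(g)\le2^{n+1}.
\end{equation}
Fatou's lemma gives $\sum_{g\in Nx}e^{-3\ell(g)}\le1$.

We patch the $w_n$ together on dyadic annuli. For $t\ge0$, write $\log_2(1+t)=n+s$ with $n\in\Z$ and $0\le s<1$, and define a unit vector in $\ell^2(\{0,1,\dots\})$ by
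\[
\chi(t)=\cos(\pi s/2)\,\delta_n+\sin(\pi s/2)\,\delta_{n+1}.
\]
Its $n$-th coordinate $\chi_n(t)$ vanishes unless $t<2^{n+1}$. Moreover, $\|\chi(t)-\chi(t')\|_2\le3|t-t'|/(1+\min(t,t'))$. Define
\[
v(g)(i)=\Bigl(\sum_n\chi_n(r(g))^2\,w_n(g)(i)\Bigr)^{1/2}.
\]
By \eqref{lower} we have $\|v(g)\|_2^2\ge\ell(g)-1$, which proves the second inequality of the theorem. If $A$ is finite, then $v(g)(i)^2\le c_i$.

Fix $\gamma$. All but finitely many $g$ satisfy $r(g)\ge2|\gamma|$. For such $g$ we have $(g,\gamma)\in\Phi_n$ whenever $\chi_n(r(g))\neq0$. By the triangle inequality and \eqref{W},
\begin{align*}
\|v(\gamma g)-kv(g)\|_2
&\le\Bigl(\sum_n\chi_n(r(g))^2d_{w_n}(g,\gamma)\Bigr)^{1/2}
+\|\chi(r(\gamma g))-\chi(r(g))\|_2\,\sup_n\|w_n(\gamma g)\|_1^{1/2}\\
&\le\bigl(3\kappa^4e^{5|\gamma|}\bigr)^{1/2}+\frac{3|\gamma|\,(r(g)+|\gamma|+\log2\kappa)}{1+r(g)/2}.
\end{align*}
This is bounded in $g$.
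\end{proof}

Define $\nu_g\in\Prob(I)$ by $\nu_g(i)=v(g)(i)^2/\|v(g)\|_2^2$, and arbitrarily if $v(g)=0$. Put $X_R=\{g:\|v(g)\|_2\le R\}$. When $v(g)$ and $v(\gamma g)$ are non-zero,
\[
\|\nu_{\gamma g}-k\nu_g\|_1\le4\|v(\gamma g)-kv(g)\|_2/\|v(g)\|_2 .
\]
Hence, for every finite $K\subset\Lambda$ and $\delta>0$, all large $R$ satisfy
\begin{equation}\label{nu}
\|\nu_{\gamma g}-k\nu_g\|_1<\delta\qquad(\gamma\in K,\ g\notin X_R).
\end{equation}
The set $X_R$ meets each coset of $N$ in at most $e^{3R^2+3}$ points, so it is contained in a finite union of transversals.

To state the general criterion, let $\Lambda$ act on $G\times I$ by $\gamma(g,i)=(\gamma g,ki)$. Call $X\subset G\times I$ \emph{bi-exact} if for all $K$ and $\delta$ there are $\theta:G\times I\to\Prob(G)$ and a finite $D\subset G$ such that $\partial_K\theta<\delta$ on $X\setminus(D\times I)$. Lemma \ref{glue} holds for such subsets with the same proof, once finite sets are replaced by sets whose projection to $G$ is finite.

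\begin{thm}\label{general}
An arbitrary wreath-like product $G\in\WR(A,B\ca I)$ is bi-exact if and only if $G$ is exact, every transversal is bi-exact in $G$, and $G\times I$ is bi-exact. If $G\ca I$ is amenable at infinity, the last condition can be replaced by the condition that each $G_i$ is a bi-exact group.
\end{thm}

\begin{proof}
The conditions are necessary: take $\theta(g,i)=\mu(g)$, and recall that bi-exactness passes to subgroups. Conversely, given $K$ and $\delta$, choose $\theta$ and $D$ for $G\times I$ and put $\mu(g)=\sum_i\nu_g(i)\theta(g,i)$. Then
\[
\partial_\gamma\mu(g)\le\|\nu_{\gamma g}-k\nu_g\|_1+\sum_i\nu_g(i)\,\partial_\gamma\theta(g,i).
\]
By \eqref{nu}, $\partial_K\mu<2\delta$ outside $X_R\cup D$ for large $R$. This set is bi-exact by Lemma \ref{glue}(a). So $G$ is bi-exact by Lemma \ref{glue}(b) and (F1).

Now suppose that $G\ca I$ is amenable at infinity and that each $G_i$ is bi-exact. We show that $G\times I$ is bi-exact by using Lemma \ref{glue} three times. If $\gamma$ moves a point of $G_i\times\{i\}$ into $G_i\times\{i\}$, then $\gamma\in G_i\times G_i$. Hence $G_i\times\{i\}$ is bi-exact. So is each set $\{(g,i):g^{-1}i=j\}$ with $i,j$ fixed, since it is empty or a translate of $G_i\times\{i\}$.

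Given $K$ and $\delta$, choose $\eta:I\to\Prob(G)$ which, outside a finite set $I_0$, is equivariant up to $\delta$ for both coordinates of all elements of $K$. The map $\theta(g,i)=g\,\eta(g^{-1}i)$ satisfies
\[
\partial_\gamma\theta(g,i)=\|\eta(hg^{-1}i)-h\eta(g^{-1}i)\|_1<\delta\qquad\text{if }g^{-1}i\notin I_0 .
\]
Thus each $G\times\{i\}$ is bi-exact. Finally, $\theta'(g,i)=\eta(i)$ satisfies $\partial_K\theta'<\delta$ outside $G\times I_0$, so $G\times I$ is bi-exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is bi-exact, then all its subsets are bi-exact in $G$, and $B$ is exact by (F3). If also $A$ is finite, averaging $\mu$ over $A_i\setminus\{1\}$ gives a map $I\to\Prob(G)$ which shows that the action on $I$ is amenable at infinity. So all the stated conditions are necessary. We prove that they suffice.

(1) The groups $G_i$ are amenable. Hence they are bi-exact, and $G\ca I$ is amenable at infinity by (F2). Apply (F3) and Theorem \ref{general}.

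(2) Apply Lemma \ref{lamps}(a), and then Lemma \ref{relative} with $P=\{1\}$.

(3) Given $K$ and $\delta$, lifting provides $\eta:I\to\Prob(G)$ and a finite set $I_0$ such that $\|\eta(ki)-k\eta(i)\|_1<\delta$ for $\gamma\in K$ and $i\notin I_0$. The map $\mu(g)=\sum_i\nu_g(i)\eta(i)$ satisfies
\[
\partial_\gamma\mu(g)\le\|\nu_{\gamma g}-k\nu_g\|_1+\delta+2\nu_g(I_0).
\]
For $g\notin X_R$ we have $\nu_g(I_0)\le R^{-2}\sum_{i\in I_0}c_i$. So $\partial_K\mu<3\delta$ outside $X_R$ for large $R$. We conclude by Lemma \ref{glue}, (F1) and (F3).
\end{proof}

\section{Proofs of the Corollaries and a Counterexample}

\subsection{Centralizers}

Say that $B$ has \emph{two-sided property A} if for every finite $K\subset B\times B$ and $\delta>0$ there are a countable set $\Delta$, an integer $s$ and a map $\xi:B\to\Prob(\Delta)$ such that
\[
\|\xi_{kbh^{-1}}-\xi_b\|_1<\delta\quad((k,h)\in K,\ b\in B),\qquad|\{b:\xi_b(c)>0\}|\le s\quad(c\in\Delta).
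\]

\begin{lemma}\label{classC}
Every group in $\mathcal C$ is exact and has two-sided property A.
\end{lemma}

\begin{proof}
Exactness passes to subgroups and extensions. If $B$ is infinite and bi-exact, then $B\times B$ acts amenably on $\beta B\setminus B$ \cite[Proposition 15.2.3]{BO08}. By \cite[Theorem A]{Ba26}, the coarse structure of the action $B\times B\ca B$ then has Yu's property A, which provides $\xi$ with $\Delta=B$. Finite groups are trivial to handle. Restrictions and tensor products of the maps $\xi$ deal with subgroups and direct products.

Let $Z<B$ be central, and let $\xi$ be a map for $B/Z$ and the image of $K$. Choose a section $\sigma:B/Z\to B$ and write $\gamma\sigma(y)=z(\gamma,y)\sigma(\gamma y)$. For each $c$, there are at most $s|K|$ elements $z(\gamma,y)\in Z$ with $\gamma\in K$ and $\xi_y(c)>0$. Choose $\beta_c\in\Prob(Z)$ which is invariant under them up to $\delta$, with support of size bounded independently of $c$. A convolution of uniform measures on progressions $z,z^2,\dots,z^n$ will do. Then $z\sigma(y)\mapsto\sum_c\xi_y(c)\,\delta_c\otimes z\beta_c\in\Prob(\Delta\times Z)$ is a map for $B$, $K$ and $2\delta$.
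\end{proof}

The proof of the next lemma follows those of \cite[Proposition 2.2]{Wa26} and \cite[Proposition 2.3]{Ba26}. It requires property A only for $B$, since a transversal projects injectively to $B$.

\begin{lemma}\label{transversal}
Suppose that $B$ has two-sided property A and that non-amenable subgroups of $G$ have finite centralizers. Then every transversal $T$ is bi-exact in $G$.
\end{lemma}

\begin{proof}
If a subgroup $L<\Lambda$ fixes $g,g'\in G$, then $L$ is isomorphic to its first projection, which commutes with $g'g^{-1}$. So a non-amenable $L$ has finitely many fixed points.

Fix a finite $K=K^{-1}\ni1$ in $\Lambda$ and $\delta>0$. Take $\xi$ and $s$ for the image of $K$, and write $\xi_x=\xi_{\eps(x)}$. Let $D$ be the set of points fixed by some non-amenable subgroup generated by a subset of $K^{2s}$. This set is finite.

The set $T_c=\{x\in T:\xi_x(c)>0\}$ has at most $s$ points. Make it a graph by joining $x$ to $\gamma x$ for $\gamma\in K$. Let $Y$ be a component not contained in $K^sD$. Fix $y_0\in Y$ and elements $t_y\in K^{s-1}$ with $t_yy_0=y$. The elements $t_{\gamma y}^{-1}\gamma t_y$, where $\gamma\in K$ and $y,\gamma y\in Y$, lie in $K^{2s}$ and fix $y_0\notin D$. So they generate an amenable group, and some $\beta\in\Prob(\Lambda)$ is invariant under them up to $\delta$. Let $\mu_c(y)$ be the first marginal of $t_y\beta$. Then $\partial_\gamma\mu_c(y)<\delta$ whenever $\gamma\in K$ and $y,\gamma y\in Y$. Define $\mu_c$ arbitrarily on the other components.

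Put $\mu(x)=\sum_c\xi_x(c)\mu_c(x)$. If $\gamma\in K$, $x\in T\setminus K^sD$ and $\gamma x\in T$, then
\[
\partial_\gamma\mu(x)\le\|\xi_{\gamma x}-\xi_x\|_1+\sum_{c:\,x,\gamma x\in T_c}\min(\xi_x(c),\xi_{\gamma x}(c))\,\partial_\gamma\mu_c(x)<2\delta .
\]
Apply Lemma \ref{glue}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{algebraic}]
The implication (1)$\Rightarrow$(2) is Ozawa's theorem \cite{Oz04}. For (2)$\Rightarrow$(3), note that infinite subgroups generate diffuse subalgebras. Finally, (3)$\Rightarrow$(1) follows from Lemmas \ref{classC} and \ref{transversal} and Theorem \ref{main}(1), the case $A=1$ being covered by Lemma \ref{transversal} and (F1).
\end{proof}

\begin{example}\label{example}
Let $H$ be a bi-exact group acting on $J$ with amenable stabilizers. Let $A$ be abelian, $M=A^{(J)}$, and let $c:H\to M$ be a $1$-cocycle. Put $N=M[t,t^{-1}]$ and
\[
G_c=(N\rtimes H)\rtimes\langle z\rangle,\qquad z(y,h)z^{-1}=(ty+c(h),h),
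\]
where $z$ has infinite order. Then $G_c\in\WR(A,\Z\times H\ca\Z\times J)$. We claim that \emph{$G_c$ is bi-exact if and only if the affine action $y\mapsto hy+c(h)$ of $H$ on $M$ has amenable stabilizers.}

If $H_0<H$ fixes $y\in M$, then $(-y,1)z$ has infinite order and centralizes $H_0$. This gives one direction. Conversely, suppose that $G_c$ is not bi-exact. By Corollary \ref{algebraic}, some non-amenable $L$ has infinite centralizer $C$. We may take $L<N\rtimes H$, and we let $H_0$ be its image in $H$. Then $C\cap N$ is trivial, and the image of $C$ in $H$ is finite. So $C$ contains some $xz^n$ with $x\in N$ and $n>0$. For $(y,h)\in L$ this means that
\[
(t^n-1)y+(1+t+\dots+t^{n-1})c(h)+x-hx=0 .
\]
Let $\sigma:N\to M$ add up the coefficients of the powers of $t^n$. Applying $\sigma$ shows that the non-amenable group $H_0$ fixes $-\sigma(x)$, as required.

For instance, let $H=\mathbb F_2$, $A=\Z$, and let $J$ be the edge set of the Cayley tree. Then $G_c$ is bi-exact if $c(h)$ is the oriented path from $1$ to $h$, whereas $G_0$ is not.
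\end{example}

\subsection{Examples with property (T)}

\begin{prop}\label{peripheral}
Let $B$ be bi-exact relative to an almost malnormal subgroup $P$, and let $G\in\WR(A,B\ca B/P)$ with $A$ torsion-free and amenable. If $H=\eps^{-1}(P)$ is bi-exact, then so is $G$.
\end{prop}

\begin{proof}
Let $o\in B/P$ be the trivial coset, so that $H=G_o$. If $\gamma$ maps two distinct points $x,x'$ of $A_o$ into $A_o$, then $1\ne kx'x^{-1}k^{-1}\in A_o$. This forces $k\in H$, and then $h\in H$. By Lemma \ref{glue}, $A_o$ and its conjugates are bi-exact in $G$. A non-trivial element of $A_o$ has infinite order and its centralizer lies in $H$, so this centralizer is amenable. By (F2) and Lemma \ref{lamps}, $N$ is bi-exact in $G$.

Now suppose that $\gamma\notin H\times H$ maps $x,x'\in H$ into $H$. Then $k\notin H$, and $\eps(x'x^{-1})$ lies in the finite group $P\cap\eps(k)^{-1}P\eps(k)$. So for each such $\gamma$, the set $H\cap\gamma^{-1}H$ is contained in finitely many cosets of $N$. By Lemma \ref{glue}, $H$ is bi-exact in $G$. Apply Lemma \ref{relative}.
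\end{proof}

\begin{proof}[Proof of Corollary \ref{kazhdan}]
The group $Q'=Q\wr\langle t\rangle$, with $t$ of infinite order, is exact and is generated by $d\ge2$ elements for some $d$. Each normal subgroup of finite index $n$ in $Q'$ contains a copy of $Q$, namely the image of $q\mapsto\prod_{j=0}^{n-1}t^{jn}qt^{-jn}$.

Let $\Gamma$ be a non-elementary torsion-free hyperbolic group with property (T). It is hyperbolic relative to a free subgroup $F$ of rank $d$, by \cite[Theorem 6.14]{DGO17} and \cite[Theorem 7.11]{Bo12}. By \cite[Theorem 1.1]{Os07} and \cite[Theorem 2.5]{Su20}, there is a finite set $\Phi\subset F\setminus\{1\}$ with the following property. Let $R\lhd F$ be disjoint from $\Phi$, and let $M$ be its normal closure in $\Gamma$. Then $P=F/R$ embeds in $B=\Gamma/M$, the group $B$ is hyperbolic relative to $P$, and $M$ is the free product of the groups $gRg^{-1}$ as $g$ runs over some left transversal of $FM$ in $\Gamma$.

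Choose a finite index subgroup $F_0\lhd F$ disjoint from $\Phi$ and an epimorphism $\pi:F\to Q'$, and take $R=F_0\cap\ker\pi$. Then $P$ embeds in $Q'\times F/F_0$, so it is exact. It contains $F_0/R\cong\pi(F_0)$, and hence a copy of $Q$. As a peripheral subgroup, $P$ is almost malnormal in $B$. By \cite[Theorem 3.14]{CTY26}, a finitely generated group which is hyperbolic relative to an exact subgroup is bi-exact relative to it. So $B$ is bi-exact relative to $P$.

The group $G=\Gamma/[M,M]$ has property (T). The free product decomposition of $M$ shows that $G\in\WR(A,B\ca B/P)$ with $A=R/[R,R]$, and that the image of $F$ in $G$ is $E=F/[R,R]$. The group $E$ is bi-exact by \cite[Remark 4.2]{Wa26}. Moreover,
\[
\eps^{-1}(P)=\Bigl(\bigoplus_{i\ne o}A_i\Bigr)\rtimes E\in\WR\bigl(A,\,E\ca(B/P)\setminus\{o\}\bigr).
\]
The stabilizers of this action are finite extensions of $A$, because $P$ is almost malnormal. So $\eps^{-1}(P)$ is bi-exact by Theorem \ref{main}(1), and Proposition \ref{peripheral} completes the proof.
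\end{proof}

\subsection{A counterexample}

We finish by showing that $\Omega$ and the transversals do not detect bi-exactness when none of the three hypotheses in Theorem \ref{main} holds.

\begin{prop}\label{counter}
There is an exact group $G\in\WR(A,B\ca I)$, with $A$ abelian and $B\in\mathcal C$, such that $\Omega$ and all transversals are bi-exact in $G$, but $G$ is not bi-exact.
\end{prop}

\begin{proof}
The group $\Gamma=\Z^2\rtimes\SL_2(\Z)$ is bi-exact \cite{Oz09}. Let $I$ be the set of primes. For $p\in I$, let $\Gamma$ act on $J_p=\Z^2\setminus p\Z^2$ by $(u,f)j=fj+pu$. The stabilizer of two distinct points of $J_p$ is amenable, because its linear part fixes a non-zero vector. Put
\[
V_p=(\Z/2)^{(J_p)},\qquad V=\bigoplus_pV_p,\qquad G=V\rtimes\Gamma,
\]
and let $A_p<V_p$ consist of the vectors whose support has even size. Then $G$ is exact and $G\in\WR(A,B\ca I)$, where $A=(\Z/2)^{(\mathbb N)}$ and $B=(\Z/2)^{(I)}\times\Gamma$ acts trivially on $I$.

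\emph{The transversals are bi-exact.} Let $L<G$ be non-amenable, with image $\bar L$ in $\Gamma$. The centralizer of $L$ has finite image in $\Gamma$, and it meets $V$ in the group of $\bar L$-fixed vectors. Since two-point stabilizers are amenable, at most one point $j$ of each $J_p$ has a finite $\bar L$-orbit, and such a point is fixed. Choose $(u,f)\in\bar L$ with $f$ hyperbolic. Then $(f-1)j\equiv0\not\equiv j\pmod p$, so $p$ divides $\det(f-1)\ne0$. Thus only finitely many primes occur, and the centralizer of $L$ is finite. Apply Lemmas \ref{classC} and \ref{transversal}.

\emph{The set $\Omega$ is bi-exact.} Restrict a bi-exactness map of $\Gamma$ to $\Z^2$ and push it forward to $\SL_2(\Z)$. The resulting map $\eta$ satisfies $\|\eta(fj+u)-f\eta(j)\|_1\to0$ as $j\to\infty$. By lifting, $G\ca J_p$ is amenable at infinity for each $p$. Lemma \ref{lamps}, applied to $G\in\WR(\Z/2,G/V_p\ca J_p)$, shows that $V_p$ is bi-exact in $G$. Hence so is $A_p$. A non-zero vector of $A_p$ has at least two points in its support, so its centralizer is amenable. By (F2) and Lemma \ref{lamps}(b), $\Omega$ is bi-exact in $G$.

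\emph{The group $G$ is not bi-exact.} Otherwise, restricting to the basis vectors of $V$ gives a map $\mu:\bigsqcup_pJ_p\to\Prob(\SL_2(\Z))$ with $\|\mu((u,f)j)-f\mu(j)\|_1\to0$ as $j\to\infty$. Let $\beta_p$ be the average of $\mu$ over $Y_p=\{0,\dots,p-1\}^2\setminus\{0\}\subset J_p$. Each $f\in\SL_2(\Z)$ permutes $Y_p$ by multiplication modulo $p$. This permutation has the form $j\mapsto(u_j,f)j$, where the $u_j$ lie in a finite set depending only on $f$. Hence $\|f\beta_p-\beta_p\|_1\to0$ as $p\to\infty$, which contradicts the non-amenability of $\SL_2(\Z)$.
\end{proof}

\end{document}
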